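# A Two-Prover Protocol with Constant Overhead for Certification of Arbitrary Refutations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Czerner, Krauss, Pietsch and Esparza recently gave a multi-prover protocol that checks a resolution refutation $\Phi$ of an $n$-variable formula $\varphi$ with verifier time $O(|\varphi|+\log|\Phi|)$. Their provers need time $O(n\cdot|\Phi|)$ and $\Omega(n)$ rounds to reach constant error, and formats such as DRAT are left open. We remove the factor $n$, the restriction to resolution, and almost all of the interaction. Let $T$ be the time that a conventional checker, for any proof format, spends on a refutation. We present a protocol with two untrusted provers that run in time $O(T)$ and a verifier that runs in time $O(|\varphi|+\log T)$. A single round gives any constant error, and two rounds give error $T^{-c}$ for any constant $c$. For resolution and extended resolution, $T=O(|\Phi|)$. Soundness is unconditional, and the result holds for all nondeterministic word-RAM computations.

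## 1 Introduction

A SAT-solver that declares a formula $\varphi$ unsatisfiable can support its answer with a refutation $\Phi$. Since $\Phi$ may be exponentially longer than $\varphi$, a client with limited resources may be unable even to read it. In an interactive protocol the refutation stays with untrusted *provers*. The client, or *verifier*, only asks them a few random questions. The aim is to make the verifier fast while adding as little as possible to the work of the provers.

Czerner, Esparza and Krasotin [12] gave such a protocol, with one prover, for the refutations of the Davis-Putnam procedure. Czerner, Krauss, Pietsch and Esparza [13] handle all resolution refutations by adding a second party. In their protocol ResCertify, the verifier takes time $O(|\varphi|+\log|\Phi|)$.

ResCertify has three limitations. Its multilinearity test sends $O(n)$ queries to an oracle that must be trusted to have no memory. Answering them takes time $O(n\cdot|\Phi|)$ and gives soundness parameter $1/2$. Finally, its encoding requires derived clauses to be implied by earlier ones, so certification of DRAT proofs is posed in [13] as an open problem.

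We ask whether two provers can certify a refutation in *any* format at the cost, up to a constant factor, of checking it once. We show that they can, even if each prover is asked only one question.

**Related Work.** Two provers suffice for all of NEXP [3], even in one round [15], with polynomial overhead. Later multi-prover protocols have polylogarithmic overhead [6, 8]. The closest to ours is that of Blumberg, Thaler, Vu and Walfish [8], which uses two provers, a sum-check with logarithmically many rounds, and a low-degree test. One-round protocols also follow from PCPs, but known PCPs have superlinear length. Gay and Jeronimo [16] recently reached length $O(S\log S)$ for circuits of size $S$, where the logarithm comes from routing.

Linear-time provers are known for sum-check protocols [22] and for the polynomial oracle proofs underlying modern argument systems [21, 10]. Adding a line test to these is a natural route to linear-time multi-prover protocols with polylogarithmically many rounds, and we claim no credit for that observation. Linear-time provers are also known for interactive oracle proofs [9, 20], recently with $O(\log^* S)$ rounds for a large class of Boolean circuits [2]. There the verifier queries proof strings that are assumed to be fixed, whereas a two-prover verifier has to enforce this. Katz [19] certifies LRAT proofs without RAT steps using STARKs, with computational soundness. We know of no earlier multi-prover protocol for RAM computations, or for resolution, that combines a succinct verifier, constant prover overhead and constantly many rounds.

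We use several known techniques:

- Execution tables whose rows exchange tuples are standard in argument systems (see e.g. [19]). We combine them with offline memory checking [7] and Haböck's logarithmic derivatives [17].
- Ben-Sasson and Sudan [5] certify by quotients that a polynomial vanishes on a cube. Amireddy et al. [1] pack these quotients into one polynomial using extra variables.
- Expressing a vanishing sum as a degree bound is the idea of the univariate sum-check [4].
- Our unused challenges are in the spirit of the decoy questions of Feige and Kilian [14].

The one deep result that we use without proof is the line-point test of Harsha, Kumar, Saptharishi and Sudan [18].

**Our Contribution.** We present a two-prover protocol, RunCertify, with perfect completeness.

**Theorem 1 (informal).** *Fix a proof checker and a constant $c$. Suppose that the checker accepts a refutation of $\varphi$ within time and space $T$.*

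*(a) With two rounds, RunCertify has error $T^{-c}$. The provers take time $O(T)$ and the verifier takes time $O(|\varphi|+\log T)$.*

*(b) With one round, it has error $2^{-k}$, for any $k\le c\log T$. The provers take time $O(kT)$ and the verifier takes time $O(|\varphi|+k\log T)$.*

For resolution, the comparison is as follows. The verifier time is $O(|\varphi|+\log|\Phi|)$ in each row.

| Protocol | Total prover time | Error | Rounds | Other formats |
|---|---|---|---|---|
| ResCertify [13] | $O(n\cdot\lvert\Phi\rvert)$ | constant | $\Omega(n)$ | RUP (sketched) |
| Theorem 1(a) | $O(\lvert\Phi\rvert)$ | $\lvert\Phi\rvert^{-c}$ | 2 | all |
| Theorem 1(b) | $O(\lvert\Phi\rvert)$ | any constant | 1 | all |

The proof has three parts.

- Section 3 expresses an accepting run of the checker by polynomial identities that can all be tested at a single point. They involve a tuple $f$ that encodes the run, a random *challenge* $\gamma$, and a tuple $g$ that depends on $\gamma$.
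- Section 4 presents LineCertify, in which one prover evaluates $f$ and $g$ at a point and the other restricts them to a line through it. In one round, both provers see $\gamma$ before they say anything about $f$. We show that hiding $\gamma$ among unused challenges restores soundness.
- Section 5 shows that $g$ can be restricted to a line in time $O(T)$, although it consists of $\Theta(\log T)$ polynomials that are in general too large to write down in that time.

Section 6 applies the theorem to specific proof formats.

## 2 Preliminaries

### 2.1 MIP

A randomized verifier and two provers $P_1,P_2$ share an input. In a *round*, the verifier sends at most one question to each prover and then receives the answers. An answer may depend only on the input and on the questions that the same prover has received so far.

A protocol has *perfect completeness* if honest provers always make the verifier accept a true claim. It has *error* $\epsilon$ if no provers, whatever their running time, make it accept a false claim with probability above $\epsilon$. When bounding the error, we may assume that the provers are deterministic and that their answers have the prescribed format.

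### 2.2 Checkers

A *checker* is a fixed program for a word RAM with constantly many registers. A word has $w$ bits, and we put $W=2^w$. The instructions are:

- assignment of a constant;
- addition, subtraction and multiplication modulo $W$, and integer division (with result $0$ for divisor $0$);
- a jump conditional on $<$;
- load and store;
- reading the next word of a *certificate*;
- accept and reject.

Initially, the input $x=(x_0,\dots,x_{|x|-1})$ occupies the first memory cells, one register holds $|x|$, and everything else is zero. We put $x_i=0$ for $i\ge|x|$. An accepting run has *cost* at most $T$ if it takes at most $T$ steps and uses only addresses below $T$.

As usual, words have logarithmic length. Fix an integer $\kappa\ge2$ and call $(x,T,w)$ *admissible* if
$$\max(|x|,2)\le T<W\le T^{\kappa}.$$
Shifts and bitwise operations can then be simulated in constant time using tables of size $O(T)$.

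We measure the verifier and the honest provers by the number of operations on $O(w)$-bit integers. They work in a prime field $\mathbb F=\mathbb F_p$ with $\log p=O(w)$. As in [13], the field is a public parameter. Drawing a uniform field element counts as one step. A list of $m$ nonzero field elements can be inverted in time $O(m+w)$, by computing prefix products and inverting only the last one.

### 2.3 Multilinear Polynomials and Lines

Let $N=2^\ell$ and $[N]=\{0,\dots,N-1\}$. We identify $i=\sum_{j=1}^{\ell}2^{j-1}i_j\in[N]$ with the point $(i_1,\dots,i_\ell)$ of the *cube* $\{0,1\}^\ell$. Every function $[N]\to\mathbb F$ has a unique multilinear extension in $\mathbb F[X_1,\dots,X_\ell]$.

Let $\mathcal P_d$ be the set of polynomials in $X_1,\dots,X_\ell$ of total degree at most $d$. We often use the Schwartz-Zippel lemma: a nonzero polynomial of total degree at most $d$ vanishes on at most a $d/p$ fraction of all points. The *degree reduction*
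$$\delta_jR=(1-X_j)\,R|_{X_j=0}+X_j\,R|_{X_j=1}$$
is the remainder of $R$ on division by $X_j^2-X_j$.

A *line* in $\mathbb F^m$ is a map $\lambda(t)=y+tv$, given by the pair $(y,v)$. We allow $v=0$. For a uniform line, $y$ and $v$ are uniform and independent. If $v\ne0$, the image of $\lambda$ is a *geometric line*.

**Fact 2** ([18, Section 1.2, multivariate low-degree test]). *There is an absolute constant $\tau\in(0,1]$ with the following property. Let $m\ge2$ and $(d'/p)^\tau<\varepsilon<\varepsilon'\le1$. Let $F\colon\mathbb F^m\to\mathbb F$, and assign to each geometric line $L$ a polynomial function $\pi_L$ of degree at most $d'$ on $L$. Suppose that $\pi_L(y)=F(y)$ with probability at least $\varepsilon'$, for uniform $L$ and uniform $y\in L$. Then some polynomial of total degree at most $d'$ agrees with $F$ on at least an $\varepsilon'-\varepsilon$ fraction of $\mathbb F^m$.*

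## 3 From Checker Runs to Polynomial Identities

We first describe a run by a table with constantly many columns. We then express the validity of the table by polynomial identities.

### 3.1 Trace Systems

**Definition 3.** A *trace system* of height $N=2^\ell$ with $r$ columns consists of polynomials $G_1,\dots,G_J$ in $r+2$ variables and of $E\ge1$ *ports*. Each port names one weight column and an $s$-tuple of key columns.

For a table $A\in\mathbb F^{N\times r}$ with rows $A_i$, let $\mu_{i,e}\in\mathbb F$ and $K_{i,e}\in\mathbb F^s$ be the weight and the key of port $e$ in row $i$. The table is *valid* for $x$ if

- **(V1)** $G_\nu(A_i,i,x_i)=0$ for all $i\in[N]$ and $\nu\le J$, and
- **(V2)** for every $K\in\mathbb F^s$, the total weight $\omega_K=\sum_{(i,e):\,K_{i,e}=K}\mu_{i,e}$ is zero.

Condition (V1) checks individual steps. Condition (V2) passes data between rows: one row produces a tuple with weight $1$ and another consumes it with weight $-1$.

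**Lemma 4.** *For every checker and every $\kappa$ there is a constant $c_0$ with the following property. Let $(x,T,w)$ be admissible, let $N$ be the least power of two with $N\ge T$, and let $p>c_0W^\kappa$. In time $O(\log T)$ one can construct a trace system of height $N$, with $r,J,E,s$ and all degrees bounded by constants, such that:*

*(a) From a certificate accepted with cost at most $T$, a valid table can be computed in time $O(T)$.*

*(b) If a valid table exists, then the checker accepts $x$ with some certificate.*

The proof uses standard methods and is given in Appendix A.

### 3.2 The Identities

Fix this trace system. Put $\Delta=\max(3,\deg G_1,\dots,\deg G_J)$ and $d=\Delta\ell$. The verifier knows three multilinear polynomials: the extension $\hat x$ of $i\mapsto x_i$, the row number $\iota=\sum_j2^{j-1}X_j$, and the sign $\chi=\prod_j(1-2X_j)$.

A tuple $f\in\mathcal P_d^{\,r}$ describes the table with rows $f(i)$. Write $\mu_e$ and $K_e^1,\dots,K_e^s$ for the components of $f$ named by port $e$. A *challenge* is a vector $\gamma=(\gamma_0,\dots,\gamma_s)\in\mathbb F^{s+1}$. It defines the polynomials
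$$D_e=\gamma_0+\gamma_1K_e^1+\dots+\gamma_sK_e^s .$$

A second tuple $g\in\mathcal P_d^{\,r'}$ has $r'=E+1+(J+E)\ell$ components. We call them $h_1,\dots,h_E$, $h^*$, and $q_{\nu,j}$ for $1\le\nu\le J+E$ and $1\le j\le\ell$. Let
$$R_\nu=G_\nu(f,\iota,\hat x)\quad(\nu\le J),\qquad R_{J+e}=D_e\,(D_eh_e-\chi\mu_e)\quad(e\le E).$$
The identities are
$$R_\nu=\sum_{j=1}^{\ell}(X_j^2-X_j)\,q_{\nu,j}\qquad(\nu\le J+E),\tag{I1}$$
$$h^*=X_1^{\,d-\ell+1}\,(h_1+\dots+h_E).\tag{I2}$$
Both sides of each identity have total degree at most $\Delta d$.

**Definition 5.** A challenge $\gamma$ is *compatible* with $f\in\mathcal P_d^{\,r}$ if (I1) and (I2) hold as polynomial identities for some $g\in\mathcal P_d^{\,r'}$.

The honest provers choose the $q_{\nu,j}$ as follows. For a polynomial $R$, let $R^{(j)}=\delta_{j+1}\cdots\delta_\ell R$, so that $R^{(\ell)}=R$. The *$j$-th quotient* $q_j$ of $R$ is defined by the division
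$$R^{(j)}=(X_j^2-X_j)\,q_j+R^{(j-1)}.\tag{1}$$
If $R$ vanishes on the cube, then the multilinear polynomial $R^{(0)}$ is zero. Summing (1) over $j$ then gives $R=\sum_j(X_j^2-X_j)q_j$. For example, $R=X_1X_2(1-X_1X_2)$ has $q_1=-X_2$ and $q_2=-X_1^2$.

**Lemma 6.**

*(a) If $f$ consists of the multilinear extensions of the columns of a valid table, then every challenge is compatible with $f$.*

*(b) If no valid table exists, then for every $f\in\mathcal P_d^{\,r}$ at most a $2EN/p$ fraction of the challenges is compatible with $f$.*

*Proof.* For a key $K$ put $L_K(\gamma)=\gamma_0+\sum_{j=1}^s\gamma_jK_j$. Then $D_e(i)=L_{K_{i,e}}(\gamma)$. Sums and products over $K$ range over the distinct keys that occur in the table of $f$.

(a) We define $h_e$ on the cube and extend it multilinearly. Put $h_e(i)=\chi(i)\mu_{i,e}/D_e(i)$ whenever $D_e(i)\ne0$. We need
$$\sum_{i,e}\chi(i)\,h_e(i)=0.\tag{2}$$
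Note that $\chi(i)=\pm1$. If no $D_e(i)$ is zero, the left side of (2) is $\sum_K\omega_K/L_K(\gamma)$, which vanishes by (V2). Otherwise, set all remaining values $h_e(i)$ to zero except one, and choose that one so that (2) holds. In both cases every $R_\nu$ vanishes on the cube.

The coefficient of $X_1\cdots X_\ell$ in the multilinear polynomial $\sum_eh_e$ is $(-1)^\ell$ times the left side of (2). So $\sum_eh_e$ has total degree at most $\ell-1$, and (I2) defines an $h^*\in\mathcal P_d$.

Let $q_{\nu,j}$ be the $j$-th quotient of $R_\nu$, so that (I1) holds. Each $R_\nu$ has degree at most $\Delta$ in every variable. The same is true of its quotients, which therefore lie in $\mathcal P_d$.

(b) If some challenge is compatible with $f$, then (I1) shows that the table of $f$ satisfies (V1). So we may assume that the table violates (V2).

Let $\gamma$ be compatible with $f$, with witness $g$. Since $h^*\in\mathcal P_d$, identity (I2) forces $\sum_eh_e$ to have total degree below $\ell$. Each of its monomials misses a variable, so the $\chi$-weighted sum of that monomial over the cube is zero. Hence (2) holds.

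By (I1), each $R_{J+e}$ vanishes on the cube. If no $L_K(\gamma)$ is zero, this gives $h_e(i)=\chi(i)\mu_{i,e}/D_e(i)$, and (2) becomes $\sum_K\omega_K/L_K(\gamma)=0$. In every case, $\gamma$ is a zero of
$$\Bigl(\prod_KL_K\Bigr)\cdot\Bigl(\sum_K\omega_K\prod_{K'\ne K}L_{K'}\Bigr).$$
This polynomial depends only on $f$ and has degree at most $2EN$. To see that it is nonzero, pick $K$ with $\omega_K\ne0$ and substitute $\gamma_0=-\sum_j\gamma_jK_j$ in the second factor. The result is $\omega_K\prod_{K'\neq K}\sum_j\gamma_j(K'_j-K_j)\ne0$. The Schwartz-Zippel lemma completes the proof. ∎

We write $g_\gamma$ for the tuple constructed in part (a).

## 4 LineCertify: A Protocol for Trace Systems

The provers claim that a valid table exists. Let $\eta=\max(2EN,\Delta d)/p$, so that $(d+2)/p\le\eta$. Throughout this section, $\varepsilon$ is a parameter of the analysis with
$$\eta^\tau<\varepsilon<1/4\qquad\text{and}\qquad\eta\le\varepsilon^2/5.\tag{3}$$

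**Line Test for Tuples.** Sending every component of $g$ restricted to a line would take $\Theta(\ell^2)$ field elements. To save a factor $\ell$, we pack a tuple $Q\in\mathcal P_d^{\,\rho}$ into the single polynomial
$$Q^\sharp(X,Y)=Y_1Q_1(X)+\dots+Y_\rho Q_\rho(X)$$
of total degree at most $d+1$. The bounds in the next lemma do not depend on $\rho$.

**Lemma 7.** *For every $F\colon\mathbb F^\ell\to\mathbb F^\rho$ there is a set $\mathcal L(F)\subseteq\mathcal P_d^{\,\rho}$ of size at most $2/\varepsilon$ with the following property. Assign to each line $\lambda$ in $\mathbb F^{\ell+\rho}$ any univariate polynomial $\pi_\lambda$ of degree at most $d+1$. Draw $\lambda$ and $t\in\mathbb F$ uniformly and put $(z,\alpha)=\lambda(t)$. With probability at least $1-5\varepsilon$, the following implication holds:*
$$\pi_\lambda(t)=\alpha\cdot F(z)\quad\Longrightarrow\quad\exists Q\in\mathcal L(F):\ F(z)=Q(z)\ \text{ and }\ \pi_\lambda=Q^\sharp\circ\lambda .$$

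*Proof.* Put $F^\sharp(z,\alpha)=\alpha\cdot F(z)$. Let $\mathcal S$ be the set of polynomials of total degree at most $d+1$ that agree with $F^\sharp$ on at least an $\varepsilon$ fraction of $\mathbb F^{\ell+\rho}$.

*The set $\mathcal S$ is small.* Two distinct members agree on at most an $\eta$ fraction of the points. Suppose that there are $m=\lceil2/\varepsilon\rceil\le3/\varepsilon$ distinct members. By inclusion-exclusion, their agreement sets with $F^\sharp$ cover a fraction of at least $m\varepsilon-m^2\eta/2\ge2-9/10>1$. This is impossible, so $|\mathcal S|\le2/\varepsilon$.

*Its members are packed tuples.* Let $P\in\mathcal S$. Let $Z$ be the set of $z$ with $P(z,Y)=Y\cdot F(z)$ as polynomials in $Y$. For $z\notin Z$, the two sides agree on at most an $\eta$ fraction of the values of $Y$. So $Z$ has density at least $\varepsilon-\eta>\eta$.

Expand $P$ in monomials in $Y$. The coefficient of a monomial of degree other than one is a polynomial in $X$ of degree at most $d+1$ that vanishes on $Z$, so it is zero. Thus $P=Q^\sharp$ for some $Q\in\mathcal P_d^{\,\rho}$. Let $\mathcal L(F)$ consist of these tuples $Q$.

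*Unexplained points rarely pass.* We use a standard overwriting argument. Let $U$ be the set of points at which no member of $\mathcal S$ agrees with $F^\sharp$. Define $F'=F^\sharp$ on $U$, and $F'(z,\alpha)=z_1^{d+2}$ elsewhere.

Consider any polynomial of degree at most $d+1$. The points of $U$ where it agrees with $F'$ have density less than $\varepsilon$ in $\mathbb F^{\ell+\rho}$, and there are none if it belongs to $\mathcal S$. The points outside $U$ where it agrees with $F'$ have density at most $(d+2)/p\le\varepsilon$. Its total agreement with $F'$ is therefore less than $2\varepsilon$.

Each parametrization $\lambda$ of a geometric line defines a polynomial function $\lambda(t)\mapsto\pi_\lambda(t)$ on it. For each geometric line, select such a function with the largest agreement with $F'$. By Fact 2, the selected functions agree with $F'$ with probability less than $3\varepsilon$. A uniform line is constant with probability at most $1/p\le\varepsilon$, and otherwise it parametrizes a uniform geometric line. Hence
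$$\Pr\bigl[\lambda(t)\in U\text{ and }\pi_\lambda(t)=\alpha\cdot F(z)\bigr]\le4\varepsilon .$$

*Coincidences are rare.* Fix $Q\in\mathcal L(F)$. The event that $Q(z)\ne F(z)$ but $\alpha\cdot Q(z)=\alpha\cdot F(z)$ has probability at most $1/p$. The event that $\pi_\lambda$ and $Q^\sharp\circ\lambda$ differ but agree at $t$ has probability at most $(d+1)/p$. Summed over $Q$, this is at most $2\eta/\varepsilon\le\varepsilon$.

Outside all these events, the premise yields a $Q\in\mathcal L(F)$ with $Q^\sharp(z,\alpha)=\alpha\cdot F(z)=\pi_\lambda(t)$, and both conclusions follow. ∎

**The Basic Test.** In both versions of the protocol, the verifier draws a uniform line $\lambda$ in $\mathbb F^\ell\times\mathbb F^r\times\mathbb F^{r'}$ and a uniform $t\in\mathbb F$. It puts $(z,\alpha,\beta)=\lambda(t)$. Let $\lambda'$ and $\lambda''$ be the projections of $\lambda$ to the coordinates of $(z,\alpha)$ and of $(z,\beta)$.

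Let $\pi,\psi$ be univariate polynomials of degree at most $d+1$, and let $a\in\mathbb F^r$ and $b\in\mathbb F^{r'}$. We say that $\mathrm{Test}(\gamma,\pi,\psi,a,b)$ *passes* if

1. $\pi(t)=\alpha\cdot a$ and $\psi(t)=\beta\cdot b$, and
2. (I1) and (I2) hold at the point $z$ for the challenge $\gamma$, with $a$ and $b$ in place of $f(z)$ and $g(z)$.

For $f$ as in Lemma 6(a), the test always passes on the *honest answers*
$$\pi=f^\sharp\circ\lambda',\qquad\psi=g_\gamma^\sharp\circ\lambda'',\qquad a=f(z),\qquad b=g_\gamma(z).\tag{4}$$

**Lemma 8.** *Fix a challenge $\gamma$, functions $F\colon\mathbb F^\ell\to\mathbb F^r$ and $H\colon\mathbb F^\ell\to\mathbb F^{r'}$, and polynomials $\pi_\lambda,\psi_\lambda$ of degree at most $d+1$ for every $\lambda$. Let $\theta=10\varepsilon+4\eta/\varepsilon^2$. With probability at least $1-\theta$ over $\lambda$ and $t$, the following holds. If $\mathrm{Test}(\gamma,\pi_\lambda,\psi_\lambda,F(z),H(z))$ passes, then some $f\in\mathcal L(F)$ is compatible with $\gamma$ and satisfies $\pi_\lambda=f^\sharp\circ\lambda'$.*

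*Proof.* Conditioned on the coordinates of $\lambda$ outside $\lambda'$, the pair $(\lambda',t)$ is uniform. So Lemma 7 applies to $F$ and $\lambda'$, and likewise to $H$ and $\lambda''$. Except with probability $10\varepsilon$, passing the test therefore gives $f\in\mathcal L(F)$ and $g\in\mathcal L(H)$ such that $\pi_\lambda=f^\sharp\circ\lambda'$ and $(f,g)$ satisfies (I1) and (I2) at $z$.

There are at most $4/\varepsilon^2$ pairs in $\mathcal L(F)\times\mathcal L(H)$, and they do not depend on $z$. If $f$ is not compatible with $\gamma$, then $(f,g)$ violates one of the polynomial identities. That identity holds at the uniform point $z$ with probability at most $\Delta d/p\le\eta$. A union bound proves the claim. ∎

**Two Rounds.** The simplest way to make $\mathcal L(F)$ independent of the challenge is to reveal the challenge to $P_2$ late.

> **Protocol 1.**
> 1. Draw $\lambda$, $t$ and a uniform challenge $\gamma$.
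> 2. Send $(\lambda,\gamma)$ to $P_1$ and $z$ to $P_2$. Receive $(\pi,\psi)$ from $P_1$ and $a$ from $P_2$.
> 3. Send $\gamma$ to $P_2$ and receive $b$.
> 4. Accept iff $\mathrm{Test}(\gamma,\pi,\psi,a,b)$ passes.

**One Round.** If $P_2$ receives $z$ and $\gamma$ together, both provers can choose an invalid table that is compatible with $\gamma$. To counter this, we give $P_1$ two challenges and $P_2$ a random one of them. A table chosen by $P_2$ is unlikely to be compatible with the challenge it has not seen. Since $P_1$ sends only one polynomial $\pi$, it must guess which challenge $P_2$ holds. The protocol uses $k$ such pairs.

> **Protocol 2.**
> 1. Draw $\lambda$, $t$, challenges $\gamma^{j,0},\gamma^{j,1}$ for $j=1,\dots,k$, and $\sigma\in\{0,1\}^k$, all uniformly and independently.
> 2. Send $\lambda$ and all $2k$ challenges to $P_1$. Send $z$ and $\gamma^{1,\sigma_1},\dots,\gamma^{k,\sigma_k}$ to $P_2$.
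> 3. Receive $\pi$ and $2k$ polynomials $\psi^{j,0},\psi^{j,1}$ from $P_1$. Receive $a,b^1,\dots,b^k$ from $P_2$.
> 4. Accept iff $\mathrm{Test}(\gamma^{j,\sigma_j},\pi,\psi^{j,\sigma_j},a,b^j)$ passes for every $j$.

**Theorem 9.** *If a valid table exists, the honest answers are always accepted in both protocols. If none exists, Protocol 1 accepts with probability at most $\theta+2\eta/\varepsilon$, and Protocol 2 accepts with probability at most*
$$2^{-k}+k\theta+k2^{k+1}\eta/\varepsilon+4^{k+1}\eta/\varepsilon^2 .$$

*Proof.* Completeness holds because $\pi$ and $a$ in (4) do not depend on the challenge. Now assume that no valid table exists.

*Protocol 1.* The first answer of $P_2$ is a function $F(z)$ that does not depend on $\gamma$. By Lemma 6(b), $\gamma$ is compatible with some member of $\mathcal L(F)$ with probability at most $2\eta/\varepsilon$. Fix any other $\gamma$. The second answer of $P_2$ is then a function $H(z)$, and the answer of $P_1$ is a function of $\lambda$. By Lemma 8, the test passes with probability at most $\theta$.

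*Protocol 2.* Given all $2k$ challenges, consider any $\xi\in\{0,1\}^k$. Let $F_\xi(z)$ be the vector $a$ that $P_2$ returns on the question $(z,\gamma^{1,\xi_1},\dots,\gamma^{k,\xi_k})$, and put $\mathcal L_\xi=\mathcal L(F_\xi)$. This list depends only on the $k$ challenges selected by $\xi$. Call the question to $P_1$ *regular* if

- **(R1)** for all $\xi$ and $j$, no member of $\mathcal L_\xi$ is compatible with $\gamma^{j,1-\xi_j}$, and
- **(R2)** the map $f\mapsto f^\sharp\circ\lambda'$ is injective on $\bigcup_\xi\mathcal L_\xi$.

The challenge $\gamma^{j,1-\xi_j}$ is independent of $\mathcal L_\xi$. By Lemma 6(b), (R1) fails with probability at most $k2^k(2/\varepsilon)\eta$.

The union in (R2) has at most $2^{k+1}/\varepsilon$ members and is independent of $\lambda$. For $f\ne\tilde f$, the polynomials $f^\sharp$ and $\tilde f^\sharp$ agree at the uniform point $\lambda'(0)$ with probability at most $\eta$. So (R2) fails with probability at most $4^{k+1}\eta/\varepsilon^2$.

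Say that $P_1$ *guesses* $\xi$ if, for every $j$, some $f\in\mathcal L_\xi$ is compatible with $\gamma^{j,\xi_j}$ and satisfies $\pi=f^\sharp\circ\lambda'$. Whether this holds is determined by $\xi$ and the question to $P_1$. Condition on $\sigma$ and on all challenges, and apply Lemma 8 to each of the $k$ tests. It follows that, with probability at most $k\theta$, the verifier accepts although $P_1$ does not guess $\sigma$.

On a regular question, $P_1$ guesses at most one string. Indeed, suppose that it guesses $\xi$ and $\tilde\xi$, with $\xi_j\ne\tilde\xi_j$. Let $f\in\mathcal L_\xi$ and $\tilde f\in\mathcal L_{\tilde\xi}$ be the witnesses for this $j$. Both restrict to $\pi$, so $f=\tilde f$ by (R2). Then $f\in\mathcal L_\xi$ is compatible with $\gamma^{j,\tilde\xi_j}=\gamma^{j,1-\xi_j}$, contradicting (R1).

Finally, $\sigma$ is uniform and independent of the question to $P_1$. So the probability that this question is regular and $P_1$ guesses $\sigma$ is at most $2^{-k}$. Adding the four bounds completes the proof. ∎

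**Remark 10.** In Protocol 1, the question $(z,\gamma)$ for $b$ can instead go to a third prover. The proof is unchanged, so three provers achieve the same error in one round.

## 5 RunCertify and Linear-Time Provers

RunCertify builds the trace system of Lemma 4 and runs LineCertify on it. It remains to compute the answers (4) in time $O(N)$.

The provers cannot afford to expand the quotients, which may have far more than $N$ monomials. Evaluating $g_\gamma$ at $d+1$ points of the line and interpolating would lose a factor $\ell$. Instead, we run the table-halving method of sum-check provers [22] over the ring $\mathbb F[t]$. After $j$ halvings the entries have degree $O(j)$, but only $N/2^j$ entries remain.

### 5.1 Restricting Quotients to a Line

**Lemma 11.** *Let $m$ and $\Delta$ be constants. Let $u_1,\dots,u_m$ be multilinear polynomials, given by their values on the cube. Let $R=G(u_1,\dots,u_m)$ with $\deg G\le\Delta$, and let $q_1,\dots,q_\ell$ be the quotients of $R$. For every line $\lambda$ in $\mathbb F^\ell$, the coefficients of all $u_i\circ\lambda$ and all $q_j\circ\lambda$ can be computed in total time $O(N)$.*

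*Proof.* View the coordinates $\lambda_1,\dots,\lambda_\ell$ as elements of $\mathbb F[t]$ of degree at most one. Write $u=(u_1,\dots,u_m)$.

*Step 1: the polynomials $u_i$.* For $0\le j\le\ell$ and $y\in\{0,1\}^{\ell-j}$, let $U_j[y]=u(\lambda_1,\dots,\lambda_j,y)$. The array $U_0$ is given, and by multilinearity
$$U_j[y]=(1-\lambda_j)\,U_{j-1}[0,y]+\lambda_j\,U_{j-1}[1,y].\tag{5}$$
The entries of $U_j$ have degree at most $j$, so computing $U_j$ takes time $O(j2^{\ell-j})$. The only entry of $U_\ell$ is $u\circ\lambda$.

*Step 2: $q_j$ at Boolean suffixes.* Fix $j\ge1$. For every $y\in\{0,1\}^{\ell-j}$, compute
$$G\bigl((1-X_j)\,U_{j-1}[0,y]+X_j\,U_{j-1}[1,y]\bigr)=R(\lambda_1,\dots,\lambda_{j-1},X_j,y)\in\mathbb F[t][X_j].$$
This polynomial has degree at most $\Delta$ in $X_j$ and at most $\Delta(j-1)$ in $t$. Schoolbook multiplication computes it in time $O(j^2)$.

Since $y$ is Boolean, the polynomial also equals $R^{(j)}(\lambda_1,\dots,\lambda_{j-1},X_j,y)$. Division by the monic polynomial $X_j^2-X_j$ commutes with substitutions for the other variables. So we divide it by $X_j^2-X_j$ and then set $X_j=\lambda_j$ in the quotient. By (1), this gives $q_j(\lambda_1,\dots,\lambda_j,y)$, which has degree at most $\Delta j$. Because we divide before substituting, this also works when $\lambda_j$ is the constant $0$ or $1$. The step takes time $O(j^22^{\ell-j})$.

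*Step 3: the remaining variables.* Like $R^{(j)}$, the quotient $q_j$ is multilinear in $X_{j+1},\dots,X_\ell$. We can therefore substitute $\lambda_{j+1},\dots,\lambda_\ell$ in turn, by the rule (5). The $i$-th substitution produces $2^{\ell-j-i}$ polynomials of degree at most $\Delta j+i$. Hence we obtain $q_j\circ\lambda$ in time
$$\sum_{i=1}^{\ell-j}O\bigl((j+i)2^{\ell-j-i}\bigr)=O(j2^{\ell-j}).$$

The total time is $\sum_{j=1}^{\ell}O(j^22^{\ell-j})=O(N)$, since $\sum_{j\ge1}j^22^{-j}=6$. ∎

**Lemma 12.** *Given a valid table and a challenge, each prover can compute its part of (4) from its own question in time $O(N)$.*

*Proof.* The values of $\hat x$, $\iota$, $\chi$ and the $D_e$ on the cube can be listed in time $O(N)$. So can those of the $h_e$, by inverting all nonzero $D_e(i)$ together.

Each $R_\nu$ is a polynomial of degree at most $\Delta$ in constantly many multilinear polynomials. Prover $P_1$ applies Lemma 11 to each $R_\nu$, using the first $\ell$ coordinates of $\lambda$. This gives the restrictions of $f$, of the $h_e$ and of all $q_{\nu,j}$. The restriction of $h^*$ follows from (I2) in time $O(\ell^2)$.

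To obtain $\pi$ and $\psi$, it multiplies $O(\ell)$ polynomials of degree $O(\ell)$ by the remaining coordinates of $\lambda$ and adds them up. This takes time $O(\ell^2)=O(N)$.

Prover $P_2$ computes the same restrictions for the constant line with value $z$. ∎

### 5.2 Main Theorem

**Theorem 1.** *For every checker and all integers $\kappa\ge2$ and $c\ge1$ there is a constant $c_1$ with the following property. Let the common input be an admissible triple $(x,T,w)$, and let $p$ be any prime with $W^{c_1}\le p\le2W^{c_1}$.*

*If the provers hold a certificate with which the checker accepts $x$ at cost at most $T$, then the verifier of RunCertify accepts with probability $1$. If the checker accepts $x$ with no certificate, then for all provers the acceptance probability is at most the error below.*

*(a) The two-round version has error $T^{-c}$. Each prover takes time $O(T)$, the verifier takes time $O(|x|+\log T)$, and $O(\log T)$ words are exchanged.*

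*(b) For every integer $1\le k\le c\log_2T$, the one-round version achieves error $2^{-k}$. Each prover takes time $O(kT)$, the verifier takes time $O(|x|+k\log T)$, and $O(k\log T)$ words are exchanged.*

*Proof.* Use the trace system of Lemma 4, which has $N<2T$ and $\ell=O(\log T)$. For (a), run Protocol 1. For (b), run Protocol 2 with $k'=k+1$ pairs. Completeness and the time of the provers follow from Lemma 4(a), Theorem 9 and Lemma 12.

*Error.* Put $B=2W^c$ and $\varepsilon=1/(40B^2)$. We have $\eta=O(W)/p$ and $W\ge4$. So a large enough constant $c_1$ ensures that $p>c_0W^\kappa$, $\eta^\tau<\varepsilon$ and $\eta\le\varepsilon^4$. Then (3) holds and $\theta\le11\varepsilon$.

If no certificate is accepted, Lemma 4(b) shows that no valid table exists. By Theorem 9, the error in (a) is at most $11\varepsilon+2\varepsilon^3<1/B<T^{-c}$. In (b) we have $k'\le2^{k'}\le B$, so the error is at most
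$$2^{-k'}+11B\varepsilon+2B^2\varepsilon^3+4B^2\varepsilon^2\ \le\ 2^{-k'}+1/B\ \le\ 2^{-k}.$$

*Verifier.* The line $\lambda$ and each of $z,\pi,\psi,a,b$ consist of $O(\ell)$ field elements, and a challenge consists of $O(1)$. This gives the bounds on communication.

To compute $\hat x(z)$, let $\ell'$ be least with $2^{\ell'}\ge|x|$. Apply the rule (5), with $z_1,\dots,z_{\ell'}$, to the first $2^{\ell'}$ values $x_i$, and multiply the result by $\prod_{j>\ell'}(1-z_j)$. This takes time $O(|x|+\ell)$ and is done once. Everything else in a test takes time $O(\ell)$. ∎

## 6 Application to Proof Formats

Call a checker *sound* if it accepts no satisfiable formula at any word size. The checkers below reject whenever a counter or an address would overflow.

As with the proof length in [13], the provers may announce $T$ and $w$ together with their claim. For a sound checker, the error bounds hold for every admissible announcement. The verifier runs in time polynomial in $|\varphi|$ as long as $T\le2^{\mathrm{poly}(|\varphi|)}$.

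For a resolution refutation $\Phi$, let $|\Phi|$ be the number of clauses plus the number of literal occurrences, including those of $\varphi$. Variables are numbered consecutively. As in [13], the provers know the antecedents of each derived clause.

**Corollary 13.** *Resolution and extended resolution refutations can be certified by two provers in time $O(|\Phi|)$, with a verifier that takes time $O(|\varphi|+\log|\Phi|)$. One round gives any constant error. Two rounds give error $|\Phi|^{-c}$, where $|\Phi|$ is the announced size.*

*Proof.* The checker stores the clauses consecutively, with an array of their starting positions. To check a derived clause $C_i$ with antecedents $j,j'<i$, it marks the literals of $C_i$ with the stamp $i$ in an array indexed by literals. It then verifies that, for some literal $y$, the only unmarked literal of $C_j$ is $y$ and the only unmarked literal of $C_{j'}$ is $\neg y$. This guarantees that $C_j\wedge C_{j'}$ implies $C_i$. In a correct refutation $|C_j|,|C_{j'}|\le|C_i|+1$, so the step takes time $O(|C_i|+1)$.

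An extension step adds the three clauses that define the next unused variable as the conjunction of two earlier literals. It preserves satisfiability and takes constant time. The checker accepts when it reaches the empty clause, so it is sound.

For a suitable $T=\Theta(|\Phi|)$, the cost of the run on $\Phi$ and all numbers in it are at most $T$. Apply Theorem 1 with $w=\lfloor\log_2T\rfloor+1$ and $\kappa=2$. ∎

Theorem 1 makes no assumption about why the checker is sound. It therefore covers steps that only preserve satisfiability, as well as clause deletions. This answers the open question of [13].

**Corollary 14.** *Fix any sound checker for DRAT [23], LRAT [11] or another proof format. A refutation that it accepts at cost $T$ can be certified with the bounds of Theorem 1, where $|x|=O(|\varphi|)$.*

Here the overhead is constant relative to the *checking time*. For DRAT, this time can be much larger than the length of the proof file, because the checker performs unit propagation.

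## 7 Conclusion

Two provers can certify any refutation with a constant-factor overhead over conventional checking, while the verifier reads only the formula and logarithmically many further words. For resolution, this improves the prover time of [13] from $O(n\cdot|\Phi|)$ to $O(|\Phi|)$ at the same verifier time. It also reduces the interaction to one round for constant error, and to two rounds for polynomially small error.

The result is asymptotic, and we have not implemented it. The field size depends on the constant $\tau$ of Fact 2, so the hidden constants may be large.

Two questions remain. With two provers and one round, error $T^{-c}$ costs our provers time $O(T\log T)$, and we do not know whether $O(T)$ is possible. For general checkers, the second prover cannot be removed unless NEXP = PSPACE. That argument does not apply to UNSAT, and an efficient single prover for arbitrary resolution refutations remains open.

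## References

1. P. Amireddy, A. R. Behera, S. Srinivasan, M. Sudan, S. V. Willumsgaard. Ideals, Macaulay bases, and PCPs. arXiv:2511.03703.
2. N. Athamnah, N. Ron-Zewi, R. D. Rothblum. Linear prover IOPs in log star rounds. ECCC TR25-090.
3. L. Babai, L. Fortnow, C. Lund. Non-deterministic exponential time has two-prover interactive protocols. *Computational Complexity*, 1991.
4. E. Ben-Sasson, A. Chiesa, M. Riabzev, N. Spooner, M. Virza, N. P. Ward. Aurora: Transparent succinct arguments for R1CS. EUROCRYPT 2019.
5. E. Ben-Sasson, M. Sudan. Short PCPs with polylog query complexity. *SIAM Journal on Computing*, 2008.
6. N. Bitansky, A. Chiesa. Succinct arguments from multi-prover interactive proofs and their efficiency benefits. CRYPTO 2012.
7. M. Blum, W. Evans, P. Gemmell, S. Kannan, M. Naor. Checking the correctness of memories. *Algorithmica*, 1994.
8. A. J. Blumberg, J. Thaler, V. Vu, M. Walfish. Verifiable computation using multiple provers. IACR ePrint 2014/846.
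9. J. Bootle, A. Chiesa, S. Liu. Zero-knowledge IOPs with linear-time prover and polylogarithmic-time verifier. EUROCRYPT 2022.
10. B. Chen, B. Bünz, D. Boneh, Z. Zhang. HyperPlonk: Plonk with linear-time prover and high-degree custom gates. EUROCRYPT 2023.
11. L. Cruz-Filipe, M. Heule, W. Hunt, M. Kaufmann, P. Schneider-Kamp. Efficient certified RAT verification. CADE 2017.
12. P. Czerner, J. Esparza, V. Krasotin. A resolution-based interactive proof system for UNSAT. FoSSaCS 2024.
13. P. Czerner, A. Krauss, J. Pietsch, J. Esparza. A multi-prover interactive protocol for certification of resolution refutations. arXiv:2611.14783.
14. U. Feige, J. Kilian. Two prover protocols: Low error at affordable rates. STOC 1994.
15. U. Feige, L. Lovász. Two-prover one-round proof systems: Their power and their problems. STOC 1992.
16. W. Gay, F. G. Jeronimo. Constant-query PCPs of length O(n log n) for Circuit-SAT via code-to-PCP holography. arXiv:2611.37771.
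17. U. Haböck. Multivariate lookups based on logarithmic derivatives. IACR ePrint 2022/1530.
18. P. Harsha, M. Kumar, R. Saptharishi, M. Sudan. An improved line-point low-degree test. FOCS 2024. arXiv:2311.12752.
19. G. Katz. Succinct certificates for Boolean unsatisfiability: Tiny LRAT proofs using STARKs. arXiv:2612.12743.
20. N. Ron-Zewi, R. D. Rothblum. Proving as fast as computing: Succinct arguments with constant prover overhead. STOC 2022.
21. S. Setty. Spartan: Efficient and general-purpose zkSNARKs without trusted setup. CRYPTO 2020.
22. J. Thaler. Time-optimal interactive proofs for circuit evaluation. CRYPTO 2013.
23. N. Wetzler, M. Heule, W. Hunt. DRAT-trim: Efficient checking and trimming using expressive clausal proofs. SAT 2014.

## A Proofs for Section 3

We prove Lemma 4. Note that $N\le W\le N^\kappa$. Choose $c_0$ larger than $2$, than the length of the program, and than the number $E$ of ports defined below. Then $p$ exceeds $2N^\kappa$, $2W^2$ and $EN$.

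Every key starts with a tag $1$, $2$ or $3$ and is padded with zeros to a common length. Thus (V2) applies separately to each tag.

**Boolean conditions.** In place of (V1), we may use any fixed Boolean combination of polynomial equations in $(A_i,i,x_i)$. For each atom $P=0$, add columns $b,v$ with the constraints $Pb=0$ and $Pv=1-b$. They force $b=1$ if $P=0$ and $b=0$ otherwise, and they can always be satisfied. The Boolean combination then becomes one polynomial equation in the columns $b$. We also use such conditions to prescribe the contents of the weight and key columns.

**Small values.** To force a column $y$ to take values in $[N]$, add a port with key $(1,y)$ and weight $1$. Call such a column *small*. One further port has key $(1,i)$ in row $i$ and an unconstrained weight.

Suppose that a small column contains a value $y\notin[N]$. The total weight of $(1,y)$ is then an integer between $1$ and $EN<p$, which violates (V2). Conversely, if all values lie in $[N]$, we satisfy (V2) by setting the free weight in row $i$ to minus the number of occurrences of $i$ in small columns.

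**Words.** To force $y\in[W]$, introduce $2\kappa$ small columns and require
$$y=\sum_{j=0}^{\kappa-1}y_jN^j,\qquad W-1-y=\sum_{j=0}^{\kappa-1}y_j'N^j .$$
Read as integers, the two right sides have a sum that is below $2N^\kappa<p$ and congruent to $W-1$. So the sum equals $W-1$, and $y\in[W]$. Conversely, every word has such a representation, since $W\le N^\kappa$.

**Steps.** Row $i$ contains two states $S_i,S_i'$, each consisting of a program counter and the registers. It also contains an address $a_i$, an old value $o_i$ and a new value $v_i$. All registers, as well as $a_i,o_i,v_i$, are forced to be words.

We require that executing the instruction of $S_i$ gives $S_i'$, accesses cell $a_i$ and leaves $v_i$ there, assuming that this cell held $o_i$. Instructions other than load and store make a dummy access with $a_i=0$ and $v_i=o_i$. Reading from the certificate may produce any word. The accept instruction leaves the state unchanged, and the reject instruction is forbidden.

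This requirement is a finite case distinction on the program counter. For operands $b,b'$ and result $u$, arithmetic is expressed using auxiliary words $y,y'$:

| Operation | Equations |
|---|---|
| addition | $b+b'=u+Wy$ |
| subtraction | $u+b'=b+Wy$ |
| multiplication | $bb'=u+Wy$ |
| division, $b'\neq0$ | $b=ub'+y$ and $b'=y+1+y'$ |
| division, $b'=0$ | $u=0$ |
| branch with $b<b'$ | $b'=b+1+y$ |
| branch with $b\ge b'$ | $b=b'+y$ |

Both sides of each equation are nonnegative integers below $2W^2<p$. So the equation holds in $\mathbb F$ iff it holds over the integers.

**Consecutive states.** We require that $S_i$ is the initial state if $i=0$, and that $S_i'$ is at an accept instruction if $i=N-1$. Row $i$ has a port with key $(2,i,S_i)$, whose weight is $1$ if $i\ne0$ and $0$ otherwise. It also has a port with key $(2,i+1,S_i')$, whose weight is $-1$ if $i\neq N-1$ and $0$ otherwise.

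For $1\le i\le N-1$, exactly two ports of nonzero weight have a key starting with $(2,i)$, and their weights are opposite. Hence (V2) for tag $2$ says precisely that $S_i=S_{i-1}'$ for these $i$.

**Memory.** We follow [7]. A *record* is a triple (address, value, time). Row $i$ has four ports with tag $3$:

| Port | Record | Weight |
|---|---|---|
| initial | $(i,\ x_i,\ 0)$ | $1$ |
| write | $(a_i,\ v_i,\ i+1)$ | $1$ |
| read | $(a_i,\ o_i,\ t_i)$ | $-1$ |
| final | $(i,\ v_i^*,\ t_i^*)$ | $-1$ |

The entries $v_i^*$ and $t_i^*$ are unconstrained. Both $t_i$ and $i-t_i$ are required to be small. Since $2N<p$, this means that $0\le t_i\le i$.

The $2N$ records of weight $1$ are pairwise distinct, and the total weight of a key is an integer in $[-2N,1]$. So (V2) for tag $3$ says that each of these records is consumed by exactly one port of weight $-1$, and that nothing else is consumed.

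Call a record of time at most $i$ *outdated at $i$* if a later record of time at most $i$ has the same address. We show by induction that the read ports of rows $0,\dots,i-1$ consume exactly the records outdated at $i$. For $i=0$ there are none. The read port of row $i$ consumes a record with address $a_i$ and time at most $i$ that no earlier row has read. By the induction hypothesis, this is the newest such record. It is also the only record that the write port of row $i$ newly makes outdated, which completes the induction.

Consequently, $o_i$ is the value last written to cell $a_i$, or the initial content of that cell if there was no earlier access.

**Conclusion of the proof.** In a valid table, the rows therefore form an accepting run on $x$. The words produced by its certificate-reading instructions form a certificate. This proves (b).

For (a), simulate the given run and extend it to $N$ steps by repeating the accept instruction. Keep the time of the last access to each of the $N$ cells. This supplies the $t_i$, and the final port of row $i$ takes the last record of cell $i$. The free weights for tag $1$ are found by counting. The $O(N)$ inverses needed for the Boolean conditions are computed together, and every other entry takes constant time. The resulting table is valid, and the total time is $O(N)=O(T)$.

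Finally, the numbers of columns, constraints and ports, the key length and the degrees depend only on the checker and on $\kappa$. The coefficients are obtained from $|x|$, $N$ and $W$ by constantly many field operations. Hence the system can be constructed in time $O(\log T)$. ∎
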